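\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\F}{\mathbb F_2}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title[The road colouring game]{The complexity of the road colouring game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

A finite digraph in which all vertices have out-degree $k$ becomes a
deterministic automaton when the edges out of each vertex are coloured
bijectively by $k$ colours. The colouring is synchronizing if some word
in the colours leads every vertex to one and the same vertex. Adler,
Goodwyn and Weiss asked in \cite{AGW} whether every strongly connected
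and aperiodic digraph of constant out-degree has such a colouring.
Trahtman proved in \cite{T} that it has, and B\'eal and Perrin showed in
\cite{BP} how to find one in quadratic time.

Fominykh, Martyugin and Volkov turned this into a game in \cite{FMV}.
Two players, Alice and Bob, take turns at colouring one edge, with Alice
moving first, and Alice wins if the final colouring is synchronizing.
They observed that Alice can win by random moves on some digraphs, while
Bob wins on others in spite of Trahtman's theorem. Problem 1 of
\cite{FMV} asks whether there is an algorithm which decides in
polynomial time who wins on a given digraph of constant out-degree.

The purpose of this paper is to show that there is no such algorithm
unless $\mathrm{P}=\mathrm{NP}$. This is so for every fixed out-degree
$k\geq 2$, and even when the digraph is required to be strongly
connected and aperiodic. To a formula $\varphi$ in $3$-conjunctive
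normal form we associate a digraph $G_k(\varphi)$ of this kind, of size
linear in the number of clauses, and our main result says that the
following conditions are equivalent:
\begin{enumerate}
\item[1)] $\varphi$ is satisfiable,
\item[2)] $G_k(\varphi)$ has an automorphism of order two which fixes no
  vertex, and
\item[3)] Bob has a winning strategy on $G_k(\varphi)$.
\end{enumerate}
It follows that it is NP-hard to recognize the digraphs on which Bob
wins. Under the exponential time hypothesis it follows also that, for
fixed $k$, exhaustive search of the positions is optimal up to the
constant in the exponent. The problem lies in PSPACE, but we do not
determine whether it is complete for NP, for PSPACE, or for some class in
between.

As far as we know, no lower bound for the game has been obtained before.
The closest hardness results concern a single player who looks for a
colouring with a short synchronizing word, cf. \cite{VR}, and the
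synchronization games of \cite{FMV}, where the automaton is given and the
players choose letters. The digraphs all of whose colourings are
synchronizing are studied in \cite{GS} and \cite{DR}. Alice wins on all
of these, but they play no role here: the digraph $G_k(\varphi)$ has
colourings of both kinds whatever the formula is, cf. Proposition
\ref{both}.

The first two implications use known ideas. That satisfiability can be
encoded by automorphisms without fixed points goes back to Lubiw,
\cite{L}. As in the work of Cameron and Wu, \cite{CW}, the encoding we
use is by an action of an elementary abelian $2$-group with a small orbit
for each clause. When such an automorphism is given, Bob wins by the
familiar device of mirroring the moves of his opponent. The work lies in
the implication from 3) to 1), because nothing obliges Bob to play
symmetrically. We show that a pair of vertices which can not be merged is
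forced to travel through $G_k(\varphi)$ in step, no matter how the edges
are coloured. A satisfying assignment can then be read off from any
non-synchronizing colouring, provided one specific coincidence of colours
is avoided at each variable, and Alice needs only a single move to rule
out each coincidence.

\section{The game and the digraph of a formula}

Our digraphs are finite and may have loops and multiple edges, as in
\cite{FMV}. A strongly connected digraph is \emph{aperiodic} when the
lengths of its cycles have greatest common divisor $1$. An
\emph{automorphism} is a pair of permutations, one of the vertices and
one of the edges, which respects sources and targets.

Let $G$ be a digraph in which every vertex has out-degree $k$, and set
$\Sigma=\{1,2,\dots,k\}$. A \emph{position} is an assignment of colours
from $\Sigma$ to some of the edges, such that distinct coloured edges
with the same source have distinct colours. A \emph{move} extends the
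position to one more edge. Note that a move is available as long as some
edge is uncoloured. A position in which all edges are coloured is a
\emph{colouring}. Given a colouring, a vertex $u$ and a word
$w\in\Sigma^*$, we write $u\cdot w$ for the end of the unique path from
$u$ whose colours spell $w$. The colouring is \emph{synchronizing} when
there is a word $w$ for which $u\cdot w$ does not depend on $u$.

The \emph{road colouring game} on $G$ starts with no edges coloured. Alice
and Bob move alternately, Alice first, until a colouring is reached.
Alice wins if it is synchronizing and Bob wins otherwise. As the game is
finite, exactly one of them has a winning strategy.

Let $\varphi$ be a conjunction of $m\geq 1$ clauses in $n$ variables. We
assume throughout that each clause consists of three literals with
distinct variables and that each variable occurs in some clause. Any
formula with at most three literals per clause can be brought into this
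form without affecting its satisfiability, and with at most four times as
many clauses: delete repeated literals and tautological clauses, and
replace a short clause $C$ by $C\vee z$ and $C\vee\neg z$, where $z$ is a
new variable, twice if necessary. Satisfiability of such formulas is
therefore NP-complete, cf. \cite{K}.

We identify the truth values with the elements of the field $\F$. Let
$i(j,1)$, $i(j,2)$ and $i(j,3)$ be the indices of the variables in the
$j$'th clause, and let $c_j\in\F^3$ be the unique triple of values which
makes this clause false. For $x\in\F^n$ set
$$
x^j=\left(x_{i(j,1)},x_{i(j,2)},x_{i(j,3)}\right).
$$
Then $x$ satisfies $\varphi$ if and only if
\begin{equation}\label{sat}
x^j\neq c_j,\qquad j=1,2,\dots,m.
\end{equation}
We regard an element $\beta\in\F^l$ as a word of length $|\beta|=l$, with
letters $\beta_1,\dots,\beta_l$. The empty word is denoted by
$\emptyset$, and $\beta b$ is the word obtained by appending $b\in\F$ to
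$\beta$.

The vertices of $G_k(\varphi)$ are the following symbols, where
$\sigma\in\F$, $1\leq j\leq m$ and $1\leq i\leq n$:
\begin{align*}
& r(\sigma), && \\
& q(j,\beta,\sigma), && 0\leq|\beta|\leq 3,\\
& t(j,\beta,\sigma), && 1\leq|\beta|\leq 3,\\
& s(j,\beta,\sigma), && |\beta|=3,\\
& v(i,b,\sigma), && b\in\F,\\
& d(j,\gamma), && \gamma\in\F^3,\\
& p(h,\sigma), && 1\leq h\leq 4.
\end{align*}
Note that $d(j,\gamma)$ is the only kind of vertex which does not involve
$\sigma$. Each vertex emits two \emph{main edges}. Their targets are
given by the following table.
$$
\begin{array}{l|l|l}
\text{Source} & \text{First target} & \text{Second target}\\ \hline
r(\sigma) & r(\sigma) & q(1,\emptyset,\sigma)\\
q(j,\beta,\sigma),\ |\beta|\leq 2 & t(j,\beta 0,\sigma) & t(j,\beta 1,\sigma)\\
t(j,\beta,\sigma),\ |\beta|=l & v\left(i(j,l),\beta_l,\sigma\right) & q(j,\beta,\sigma)\\
q(j,\beta,\sigma),\ |\beta|=3 & s(j,\beta,\sigma) & s(j,\beta,\sigma)\\
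s(j,\beta,\sigma),\ j<m & d(j,\beta+\sigma c_j) & q(j+1,\emptyset,\sigma)\\
s(m,\beta,\sigma) & d(m,\beta+\sigma c_m) & d(m,\beta+\sigma c_m)\\
v(i,b,\sigma) & p(1,0) & p(1,1)\\
d(j,\gamma) & p(1,0) & p(1,1)\\
p(h,\sigma),\ h\leq 3 & p(h+1,\sigma) & p(h+1,\sigma)\\
p(4,\sigma) & r(\sigma) & r(\sigma)
\end{array}
$$
In addition to the main edges we place $k-2$ loops at every vertex. This
completes the definition of $G_k(\varphi)$.

Thus a path from $r(\sigma)$ runs through the clauses one by one, and in
each clause it picks up three bits. After each bit it may turn off to a
vertex which belongs to the corresponding variable, and after the third
bit also to a vertex which belongs to the clause. From there it can
return to either $r(0)$ or $r(1)$.

Let $D$ be the set of vertices of the form $v(i,b,\sigma)$ or
$d(j,\gamma)$, and let $\delta(u)$ be the length of a shortest path from
the vertex $u$ to $D$. It follows from the table that
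\begin{equation}\label{delta}
\delta(u)=\begin{cases}
0 & \text{when } u\in D,\\
1 & \text{when } u=t(j,\beta,\sigma) \text{ or } u=s(j,\beta,\sigma),\\
2 & \text{when } u=q(j,\beta,\sigma),\\
3 & \text{when } u=r(\sigma),\\
8-h & \text{when } u=p(h,\sigma).
\end{cases}
\end{equation}

\begin{lemma}\label{basic}
The digraph $G_k(\varphi)$ is strongly connected and aperiodic. It has
$82m+4n+10$ vertices, each of out-degree $k$.
\end{lemma}

\begin{proof}
Each clause contributes $30$ vertices of type $q$, $28$ of type $t$, $16$
of type $s$ and $8$ of type $d$. Each variable contributes $4$ vertices,
and there are $10$ others. From every vertex there is a path to $D$, and
from every vertex in $D$ there are paths to all the $p(h,\sigma)$ and to
both $r(0)$ and $r(1)$. From $r(\sigma)$ there are paths to all the
vertices $q(j,\beta,\sigma)$, $t(j,\beta,\sigma)$, $s(j,\beta,\sigma)$
and $d(j,\gamma)$, and also to all the $v(i,b,\sigma)$ because every
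variable occurs in a clause. Hence $G_k(\varphi)$ is strongly connected.
It is aperiodic since there is a loop at $r(0)$.
\end{proof}

\section{Symmetries}

We say that an automorphism of a digraph is a \emph{free involution} when
its square is the identity and it fixes no vertex. The first lemma is the
usual mirror argument.

\begin{lemma}\label{mirror}
Let $G$ be a digraph of constant out-degree with a free involution
$\tau$. Then Bob has a winning strategy on $G$.
\end{lemma}

\begin{proof}
When Alice gives the edge $e$ the colour $a$, Bob gives $\tau(e)$ the
colour $a$. To see that this is legal, assume that the position before
Alice's move is $\tau$-invariant. In that position $\tau(e)$ is
uncoloured and $a$ is unused at its source, because the same is true of
$e$. Since $e$ and $\tau(e)$ have different sources, Alice's move does
not change this. Thus Bob can reply as described, and the position is
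then again $\tau$-invariant.

It follows that the final colouring is $\tau$-invariant, and hence that
$$
\tau(u)\cdot w=\tau(u\cdot w)\neq u\cdot w
$$
for every vertex $u$ and every word $w$. So the colouring is not
synchronizing.
\end{proof}

\begin{prop}\label{involution}
Assume that $\varphi$ is satisfiable. Then $G_k(\varphi)$ has a free
involution.
\end{prop}

\begin{proof}
Let $x\in\F^n$ satisfy $\varphi$. When $|\beta|=l\leq 3$, let
$\beta\oplus x^j$ denote the sum of $\beta$ and the word made of the first
$l$ letters of $x^j$. Define $\tau$ on the vertices such that
\begin{align*}
\tau\left(r(\sigma)\right)&=r(\sigma+1),\\
\tau\left(z(j,\beta,\sigma)\right)&=z\left(j,\beta\oplus x^j,\sigma+1\right),
  \qquad z\in\{q,t,s\},\\
\tau\left(v(i,b,\sigma)\right)&=v(i,b+x_i,\sigma+1),\\
\tau\left(d(j,\gamma)\right)&=d\left(j,\gamma+x^j+c_j\right),\\
\tau\left(p(h,\sigma)\right)&=p(h,\sigma+1).
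\end{align*}
Then $\tau^2$ is the identity. The vertices $d(j,\gamma)$ are moved by
$\tau$ thanks to (\ref{sat}), and all other vertices are moved because
$\sigma$ changes.

We claim that $\tau$ takes the two main targets of any vertex $u$ to the
two main targets of $\tau(u)$, in some order. For $u=q(j,\beta,\sigma)$
with $|\beta|=l-1\leq 2$ this follows from the identity
$$
(\beta b)\oplus x^j=\left(\beta\oplus x^j\right)\left(b+x_{i(j,l)}\right).
$$
For $u=t(j,\beta,\sigma)$ with $|\beta|=l$ it follows because the last
letter of $\beta\oplus x^j$ is $\beta_l+x_{i(j,l)}$. For
$u=s(j,\beta,\sigma)$ it follows because
$$
(\beta+\sigma c_j)+x^j+c_j=\left(\beta+x^j\right)+(\sigma+1)c_j .
$$
For $u\in D$ the two targets $p(1,0)$ and $p(1,1)$ are interchanged, and
the remaining cases are immediate from the table.

Since there are $k-2$ additional loops at every vertex, we can for each
pair $\{u,\tau(u)\}$ choose a bijection from the edges out of $u$ to the
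edges out of $\tau(u)$ which acts as $\tau$ on the targets. These
bijections and their inverses extend $\tau$ to a free involution.
\end{proof}

\section{Deadlocks in $G_k(\varphi)$}

In this section we fix an arbitrary colouring of $G_k(\varphi)$. Two
vertices $u$ and $u'$ \emph{can be merged} when $u\cdot w=u'\cdot w$ for
some word $w$. When they can not, we say that $\{u,u'\}$ is a
\emph{deadlock}. The two vertices of a deadlock are distinct, and if
$\{u,u'\}$ is a deadlock, so is $\{u\cdot w,u'\cdot w\}$ for every word
$w$. When there are no deadlocks the colouring is synchronizing, since we
can then merge the vertices two at a time. This is \v{C}ern\'y's
criterion, cf. \cite{C}.

\subsection{Deadlocks move in step}

For $\sigma\in\F$ set
$$
R_\sigma=\left\{p(1,\sigma),p(2,\sigma),p(3,\sigma),p(4,\sigma),r(\sigma)\right\}.
$$

\begin{lemma}\label{lane}
Any two vertices in $R_\sigma$ can be merged.
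\end{lemma}

\begin{proof}
Let $a$ be the colour of the edge from $r(\sigma)$ to
$q(1,\emptyset,\sigma)$, and let $w$ be a word which contains each of the
other $k-1$ colours once. Every letter of $w$ fixes $r(\sigma)$ and maps
$R_\sigma$ into itself, without moving any vertex backwards in the list
which defines $R_\sigma$. At least one of the two main edges out of
$p(h,\sigma)$ has a colour different from $a$, so $w$ moves $p(h,\sigma)$
strictly forwards. Hence $w^4$ takes all of $R_\sigma$ to $r(\sigma)$.
\end{proof}

\begin{lemma}\label{step}
Let $\{u,u'\}$ be a deadlock. Then $\delta(u)=\delta(u')$.
\end{lemma}

\begin{proof}
We show first that $u\in D$ implies $u'\in D$. Assume to the contrary
that $u\in D$ and $u'\notin D$.

If $u'=p(h,\sigma)$, let $a$ be the colour of the edge from $u$ to
$p(1,\sigma)$. Then $u\cdot a$ and $u'\cdot a$ are both in $R_\sigma$,
contradicting Lemma \ref{lane}.

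If $u'$ is not of type $p$, let $a$ be the colour of the edge from $u$ to
$p(1,0)$. The only edges into vertices of type $p$ come from $D$ or from
vertices of type $p$. Hence $u'\cdot a$ is not of type $p$, and
$\delta(u'\cdot a)\leq 3$ by (\ref{delta}). There is therefore a word $w$
of length at most $4$ such that $u'\cdot aw=p(1,0)$. A path from $p(1,0)$
needs at least five edges to leave $R_0$, so also
$u\cdot aw=p(1,0)\cdot w$ is in $R_0$. Again this contradicts Lemma
\ref{lane}.

Now let $\{u,u'\}$ be any deadlock and choose a word $w$ of length
$\delta(u)$ with $u\cdot w\in D$. Since $\{u\cdot w,u'\cdot w\}$ is a
deadlock, it follows from the first part that $u'\cdot w\in D$. Thus
$\delta(u')\leq\delta(u)$, and by symmetry we have equality.
\end{proof}

\begin{lemma}\label{start}
Assume that the colouring is not synchronizing. It follows that
$\left\{q(1,\emptyset,0),q(1,\emptyset,1)\right\}$ is a deadlock.
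\end{lemma}

\begin{proof}
There is a deadlock $\{u,u'\}$, and by strong connectedness we may assume
that $u=r(0)$. Then $\delta(u')=3$ by Lemma \ref{step}, so $u'=r(1)$. Let
$a$ be the colour of the edge from $r(0)$ to $q(1,\emptyset,0)$. Then
$\delta(r(1)\cdot a)=2$ by Lemma \ref{step}. All edges out of $r(1)$ are
loops, except the one to $q(1,\emptyset,1)$. Hence
$r(1)\cdot a=q(1,\emptyset,1)$.
\end{proof}

\begin{lemma}\label{clause}
Assume that the colouring is not synchronizing. Let $1\leq j\leq m$,
$\sigma\in\F$ and $\beta\in\F^3$. There is then a $\beta'\in\F^3$ such
that
\begin{enumerate}
\item[i)] $\left\{v\left(i(j,l),\beta_l,\sigma\right),
  v\left(i(j,l),\beta'_l,\sigma+1\right)\right\}$ is a deadlock for
  $l=1,2,3$, and
\item[ii)] $\beta+\beta'\neq c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume first that $\left\{q(j,\emptyset,0),q(j,\emptyset,1)\right\}$ is a
deadlock. We construct the letters of $\beta'$ one at a time. Let
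$l\in\{1,2,3\}$ and assume that $\beta'_1,\dots,\beta'_{l-1}$ have been
found such that
\begin{equation}\label{qpair}
\left\{q(j,\beta_1\dots\beta_{l-1},\sigma),\
q(j,\beta'_1\dots\beta'_{l-1},\sigma+1)\right\}
\end{equation}
is a deadlock. This holds by assumption when $l=1$. Apply the colour
which takes the first vertex in (\ref{qpair}) to
$t(j,\beta_1\dots\beta_l,\sigma)$. By Lemma \ref{step} it takes the
second to a vertex where $\delta=1$, so it is the colour of a main edge
there. This defines $\beta'_l$ such that
\begin{equation}\label{tpair}
\left\{t(j,\beta_1\dots\beta_l,\sigma),\
t(j,\beta'_1\dots\beta'_l,\sigma+1)\right\}
\end{equation}
is a deadlock.

At a vertex of type $t$ the first main edge leads to a vertex where
$\delta=0$, the second to a vertex where $\delta=2$, and the loops to a
vertex where $\delta=1$. It follows therefore from Lemma \ref{step} that
the first main edges out of the two vertices in (\ref{tpair}) have the
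same colour, and that so do the second main edges. The former colour
gives i) for this $l$. The latter gives the deadlock (\ref{qpair}) with
$l$ in place of $l-1$.

After three steps we have a word $\beta'\in\F^3$ for which i) holds and
for which $\left\{q(j,\beta,\sigma),q(j,\beta',\sigma+1)\right\}$ is a
deadlock. Apply the colour of a main edge out of the first of these
vertices. Lemma \ref{step} shows as above that
\begin{equation}\label{spair}
\left\{s(j,\beta,\sigma),\ s(j,\beta',\sigma+1)\right\}
\end{equation}
is a deadlock. A colour which takes the first vertex in (\ref{spair})
into $D$ must do the same to the second, so
$$
\left\{d(j,\beta+\sigma c_j),\ d\left(j,\beta'+(\sigma+1)c_j\right)\right\}
$$
is a deadlock. In particular these two vertices are distinct, and this is
ii).

When $j<m$, the colour which takes the first vertex in (\ref{spair}) to
$q(j+1,\emptyset,\sigma)$ must take the second to a vertex where
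$\delta=2$, that is, to $q(j+1,\emptyset,\sigma+1)$. Thus the assumption
made at the beginning of the proof passes from $j$ to $j+1$. It holds for
$j=1$ by Lemma \ref{start}, and hence for all $j$.
\end{proof}

\subsection{The assignment of a colouring}

We call the edge from $v(i,b,\sigma)$ to $p(1,\sigma)$ a \emph{critical
edge} of the $i$'th variable, and we let $\kappa(i,b,\sigma)$ denote its
colour. Each variable has four critical edges, and they have distinct
sources.

\begin{lemma}\label{critical}
Assume that $\left\{v(i,b,0),v(i,b',1)\right\}$ is a deadlock. Then
$\kappa(i,b,0)=\kappa(i,b',1)$.
\end{lemma}

\begin{proof}
The colour $\kappa(i,b,0)$ takes $v(i,b,0)$ to $p(1,0)$. By Lemma
\ref{step} it takes $v(i,b',1)$ to a different vertex with the same value
of $\delta$. By (\ref{delta}) the only such vertex is $p(1,1)$.
\end{proof}

\begin{prop}\label{assignment}
Assume that the colouring is not synchronizing, and that there is no
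variable whose four critical edges all have the same colour. It follows
that $\varphi$ is satisfiable.
\end{prop}

\begin{proof}
Fix $i$ and set
$$
A_\sigma=\left\{\kappa(i,0,\sigma),\kappa(i,1,\sigma)\right\},
\qquad \sigma\in\F .
$$
Since the $i$'th variable occurs in a clause, $i=i(j,l)$ for some $j$ and
$l$. In Lemma \ref{clause} both $\sigma$ and $\beta_l$ are arbitrary, so
it follows from i) in that lemma and from Lemma \ref{critical} that
$A_\sigma\subseteq A_{\sigma+1}$ for both values of $\sigma$. Hence
$A_0=A_1$. By assumption this set has more than one element. There is
therefore a unique $x_i\in\F$ such that
\begin{equation}\label{xi}
\kappa(i,b,0)=\kappa(i,b',1)\ \Leftrightarrow\ b+b'=x_i
\end{equation}
for all $b,b'\in\F$.

Set $x=(x_1,\dots,x_n)$ and consider the $j$'th clause. Apply Lemma
\ref{clause} with $\sigma=0$ and any $\beta$. It follows from i), Lemma
\ref{critical} and (\ref{xi}) that $\beta+\beta'=x^j$, and then from ii)
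that $x^j\neq c_j$. Thus $x$ satisfies $\varphi$, cf. (\ref{sat}).
\end{proof}

\section{The winner}

It remains to show that Alice can secure the second assumption of
Proposition \ref{assignment}.

\begin{defn}
The $i$'th variable is \emph{spoiled} in a position when there is no
colouring which extends the position and gives the four critical edges of
this variable the same colour. The \emph{load} of the variable is the
number of coloured edges whose source is one of the four vertices
$v(i,b,\sigma)$.
\end{defn}

Note that a spoiled variable remains spoiled for the rest of the game.

\begin{lemma}\label{spoil}
A variable of load $1$ or $2$ can be spoiled by a single move, which does
not change the load of any other variable.
\end{lemma}

\begin{proof}
Among the four vertices of the variable there is one, $u$, which emits a
coloured edge $e$, and another, $u'$, which emits none. Let $a$ be the
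colour of $e$. If $e$ is critical, give the critical edge out of $u'$ a
colour different from $a$. If $e$ is not critical, give the critical edge
out of $u'$ the colour $a$; the critical edge out of $u$ can then not get
that colour since it is taken by $e$. The move is legal in both cases,
and it spoils the variable.
\end{proof}

\begin{prop}\label{alice}
Alice has a strategy on $G_k(\varphi)$ which ensures that all variables
are spoiled at the end of the game.
\end{prop}

\begin{proof}
If there are unspoiled variables of positive load when it is Alice's
turn, she spoils one whose load is largest. Otherwise she makes an
arbitrary move.

We claim that every unspoiled variable has load at most $1$ after each of
her moves. Assume that this is so before Bob moves, or that the game has
not yet begun. When Alice is next to move, no unspoiled variable has load
more than $2$, and at most one has load $2$. If some unspoiled variable
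has positive load, Lemma \ref{spoil} shows that she can follow the
strategy, and afterwards the remaining unspoiled variables have load at
most $1$. If none has, the same conclusion holds whatever move she makes.
This proves the claim.

In particular, an unspoiled variable never has load more than $2$. At the
end of the game every variable has load $4k\geq 8$, and is therefore
spoiled.
\end{proof}

\begin{thm}\label{main}
Let $k\geq 2$. The following are equivalent:
\begin{enumerate}
\item[1)] $\varphi$ is satisfiable.
\item[2)] $G_k(\varphi)$ has a free involution.
\item[3)] Bob has a winning strategy in the road colouring game on
  $G_k(\varphi)$.
\end{enumerate}
\end{thm}

\begin{proof}
That 1) implies 2) is Proposition \ref{involution}, and that 2) implies
3) is Lemma \ref{mirror}. Assume 3), and let Bob play a winning strategy
against the strategy of Proposition \ref{alice}. The resulting colouring
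is not synchronizing, and no variable has four critical edges of the same
colour. Hence 1) holds by Proposition \ref{assignment}.
\end{proof}

\begin{cor}\label{hard}
Let $k\geq 2$ be fixed. It is NP-hard to decide whether Bob wins the road
colouring game on a given strongly connected and aperiodic digraph of
out-degree $k$. In particular, the algorithm asked for in Problem 1 of
\cite{FMV} does not exist unless $\mathrm{P}=\mathrm{NP}$.
\end{cor}

\begin{proof}
The digraph $G_k(\varphi)$ can be written down in polynomial time, so
this follows from Lemma \ref{basic} and Theorem \ref{main}.
\end{proof}

The exponential time hypothesis asserts that there is an $\epsilon>0$
such that no algorithm decides satisfiability of formulas in
$3$-conjunctive normal form with $n$ variables in time
$O\left(2^{\epsilon n}\right)$. By \cite{IPZ} it implies the same
statement, with another $\epsilon>0$, when $n$ is replaced by the number
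of clauses.

\begin{cor}\label{eth}
Let $k\geq 2$ be fixed. The winner on a digraph of out-degree $k$ with
$N$ vertices can be determined in polynomial space, and also in time
$2^{O(N)}$. If the exponential time hypothesis is true, it can not be
determined in time $2^{o(N)}$, even for strongly connected and aperiodic
digraphs.
\end{cor}

\begin{proof}
The game lasts $kN$ moves, and it can be checked in polynomial time
whether a colouring is synchronizing by searching the pairs of vertices
for a deadlock. A depth-first search of the game tree therefore needs
only polynomial space. There are at most $(k+1)^{kN}$ positions, so
backward induction over the positions takes time $2^{O(N)}$. Finally,
$n\leq 3m$, and hence $G_k(\varphi)$ has at most $94m+10$ vertices by
Lemma \ref{basic}. By Theorem \ref{main} an algorithm with running time
$2^{o(N)}$ would decide satisfiability in time $2^{o(m)}$.
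\end{proof}

The conclusions do not depend on the convention that edges are coloured
one at a time.

\begin{cor}\label{vertex}
Theorem \ref{main} and Corollary \ref{hard} remain true for the game in
which a move colours all the edges out of one vertex.
\end{cor}

\begin{proof}
Given a free involution $\tau$, Bob answers a move at $u$ by the
corresponding move at $\tau(u)$, and he wins as in Lemma \ref{mirror}.
For Alice, let the load of a variable be the number of its four vertices
which have been coloured. She can spoil a variable of load $1$ or $2$ by
colouring one of its remaining vertices such that the new critical edge
differs in colour from an old one. The proof of Proposition \ref{alice}
then applies as it stands, except that the final load is $4$.
\end{proof}

We conclude by showing that the existence of good and bad colourings says
nothing about the winner on $G_k(\varphi)$, so that the difficulty is
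really caused by the game.

\begin{prop}\label{both}
For every $\varphi$, satisfiable or not, $G_k(\varphi)$ has both a
synchronizing colouring and a colouring which is not synchronizing.
\end{prop}

\begin{proof}
Every strongly connected and aperiodic digraph of constant out-degree has
a synchronizing colouring by \cite{T}, so the first assertion follows
from Lemma \ref{basic}. For the second, set $y^j=c_j+(1,1,1)$. Give the
additional loops at each vertex the colours $3,\dots,k$, and give the main
edges the colours $1$ and $2$ such that colour $1$ leads
\begin{enumerate}
\item[a)] from $q(j,\beta,\sigma)$ to $t(j,\beta b,\sigma)$, where
  $b=\sigma y^j_l$, when $|\beta|=l-1\leq 2$,
\item[b)] from $v(i,b,\sigma)$ to $p(1,\sigma)$,
\item[c)] from $d(j,\gamma)$ to $p(1,\gamma_1)$, and
\item[d)] from every other vertex to its first target.
\end{enumerate}
With $\oplus$ defined as in the proof of Proposition \ref{involution},
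consider all pairs of the following forms:
\begin{gather*}
\{r(0),r(1)\},\qquad \{p(h,0),p(h,1)\},\qquad \{v(i,b,0),v(i,b',1)\},\\
\left\{z(j,\beta,0),z\left(j,\beta\oplus y^j,1\right)\right\},\quad
z\in\{q,t,s\},\qquad
\left\{d(j,\gamma),d\left(j,\gamma+(1,1,1)\right)\right\}.
\end{gather*}
The colours $3,\dots,k$ fix each of these pairs. By a), the colours $1$
and $2$ take a listed pair of type $q$ to a listed pair of type $t$ or
$s$. They take a listed pair of type $t$ to a listed pair of type $v$ or
$q$, and since $y^j+c_j=(1,1,1)$ they take a listed pair of type $s$ to a
listed pair of type $d$ or $q$. By b) and c) they take the listed pairs in
$D$ to $\{p(1,0),p(1,1)\}$. The pairs of type $p$ and $r$ are clearly
taken to listed pairs as well. Since each listed pair consists of two
distinct vertices, they are all deadlocks, and the colouring is not
synchronizing.
\end{proof}

\begin{thebibliography}{AGW}

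\bibitem[AGW]{AGW} R. L. Adler, L. W. Goodwyn and B. Weiss,
\emph{Equivalence of topological Markov shifts}, Israel J. Math.
\textbf{27} (1977), 49--63.

\bibitem[BP]{BP} M.-P. B\'eal and D. Perrin, \emph{A quadratic algorithm
for road coloring}, Discrete Appl. Math. \textbf{169} (2014), 15--29.

\bibitem[CW]{CW} P. J. Cameron and T. Wu, \emph{The complexity of the
weight problem for permutation and matrix groups}, Discrete Math.
\textbf{310} (2010), 408--416.

\bibitem[C]{C} J. \v{C}ern\'y, \emph{Pozn\'amka k homog\'ennym
experimentom s kone\v{c}n\'ymi automatmi}, Mat.-Fyz. \v{C}asopis Sloven.
Akad. Vied \textbf{14} (1964), 208--216.

\bibitem[DR]{DR} D. D'Angeli and E. Rodaro, \emph{On totally
synchronizing graphs}, arXiv:2607.17335.

\bibitem[FMV]{FMV} F. M. Fominykh, P. V. Martyugin and M. V. Volkov,
\emph{P(l)aying for synchronization}, Internat. J. Found. Comput. Sci.
\textbf{24} (2013), 765--780; arXiv:1205.2174.

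\bibitem[GS]{GS} V. V. Gusev and M. Szyku{\l}a, \emph{On the number of
synchronizing colorings of digraphs}, Implementation and Application of
Automata, Lecture Notes in Comput. Sci. \textbf{9223}, Springer, 2015,
127--139.

\bibitem[IPZ]{IPZ} R. Impagliazzo, R. Paturi and F. Zane, \emph{Which
problems have strongly exponential complexity?}, J. Comput. System Sci.
\textbf{63} (2001), 512--530.

\bibitem[K]{K} R. M. Karp, \emph{Reducibility among combinatorial
problems}, Complexity of Computer Computations, Plenum Press, 1972,
85--103.

\bibitem[L]{L} A. Lubiw, \emph{Some NP-complete problems similar to graph
isomorphism}, SIAM J. Comput. \textbf{10} (1981), 11--21.

\bibitem[T]{T} A. N. Trahtman, \emph{The road coloring problem}, Israel
J. Math. \textbf{172} (2009), 51--60.

\bibitem[VR]{VR} V. Vorel and A. Roman, \emph{Parameterized complexity of
synchronization and road coloring}, Discrete Math. Theor. Comput. Sci.
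\textbf{17} (2015), 283--306.

\end{thebibliography}

\end{document}
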